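\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
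\newcommand{\fY}{\mathfrak Y}
\newcommand{\lm}{\lambda_{\mathrm{mov}}}
\newcommand{\lf}{\lambda_{\mathrm{eff}}}
\newcommand{\git}{/\!\!/}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Skew-symmetric complexes, wall-crossing and the complete sequence of flips for Veronese surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the blow-up of projective space along a Veronese surface of any degree. We identify the birational models of $Y$ with moduli spaces of Bridgeland semistable complexes on $\PP^2$ that carry a skew form. We deduce that $Y$ is of Fano type, determine its whole Mori chamber decomposition, decide which secant varieties are flipped, and prove Bertram's conjecture on the last model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Thaddeus \cite{T} flipped the successive secant varieties of a curve by varying the stability of pairs. Vermeire \cite{V} constructed the first of these flips for varieties of higher dimension, and Arcara and Bertram \cite{AB} obtained such flips for K3 surfaces from Bridgeland wall-crossing.

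In \cite{M}, Martinez treats the Veronese surface $X=\nu_{d-3}(\PP^2)\subset\PP^n$, where $d\geq5$ and $n=d(d-3)/2$. He embeds $\PP^n$ in a moduli space of complexes on $\PP^2$ and follows its strict transform across the walls. His main theorem describes the first $(d-1)/2$ transformations of $Y=\bl_X\PP^n$ for $d$ odd, and the first $\lfloor(d-2)/4\rfloor$ for $d$ even. Their exceptional loci are secant varieties. He observes that the later walls of rank one also involve secant varieties, and he records a conjecture of Bertram \cite[\S6.2]{M}: for $d$ odd, the last model of $Y$ is the GIT quotient of the space of skew $d\times d$ matrices of linear forms. More recently, Bertram and Ullery \cite{BU} have used Harder--Narasimhan filtrations of such complexes to stratify the ambient spaces of Veronese varieties.

Here we describe the whole sequence. Let $H$ be the hyperplane class on $Y$ and $E$ the exceptional divisor, and put
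\[
D_\lambda=\lambda H-(\lambda-1)E.
\]
Let $\Sigma_\ell$ be the closure of the union of the spans of $\ell$ points of $X$. Define two numbers by the table
\[
\begin{array}{c|c|c|l}
 &\lm&\lf&\text{exceptions}\\ \hline
d\text{ odd}&(d^2-9)/8&(d^2-1)/8&\\
d\equiv2\bmod4&(d^2-6)/8&(d^2-4)/8&\lm=3,\ 35/3,\ 71/3\ \text{ for }d=6,10,14\\
d\equiv0\bmod4&(d^2-6)/8&\lm&\lm=7\ \text{ for }d=8.
\end{array}
\]
Finally, let $R_d=(\wedge^2W\otimes V)\git GL(W)$ be the projective GIT quotient, where $\dim W=d$ and $V=H^0(\cO_{\PP^2}(1))$ for $d$ odd, while $\dim W=d/2$ and $V=H^0(\cO_{\PP^2}(2))$ for $d$ even.

\begin{theorem}\label{main}
Let $d\geq5$.
\begin{enumerate}
\item $Y$ is of Fano type and is a Mori dream space. Its effective cone is spanned by $E$ and $D_{\lf}$, and its movable cone by $H$ and $D_{\lm}$.
\item For every rational $0<\lambda<\lf$, the model $\Proj\bigoplus_jH^0(Y,\lfloor jD_\lambda\rfloor)$ is isomorphic to the strict transform of $\PP^n$ in the Bridgeland moduli space with parameter $t=\sqrt{d^2/4-2\lambda}$.
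\item The flips occur exactly at the values $\lambda\in(1,\lm)$ given by the numerical criterion of Theorem \ref{walls}. Their number is $\frac{3}{4\pi^2}d^2\log d+O(d^2)$ for $d$ odd and $\frac{3}{2\pi^2}d^2\log d+O(d^2)$ for $d$ even.
\item Let $\ell\geq2$ be an integer. If $\ell<\lm$, the general point of $\Sigma_\ell$ is untouched by the flips with $\lambda<\ell$, there is a flip at $\lambda=\ell$, and the strict transform of $\Sigma_\ell$ is an irreducible component of its exceptional locus. It is the whole exceptional locus if and only if $\ell\leq2d-9$. If $\ell\geq\lm$, the general point of $\Sigma_\ell$ is untouched by every flip.
\item If $4\nmid d$, the flips are followed by a divisorial contraction onto $R_d$, which is the model for all $\lm\leq\lambda<\lf$. In particular Bertram's conjecture holds. If $4\mid d$, they are followed by a contraction of fiber type, whose base is $R_{d-6}$ when $d\geq12$.
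\end{enumerate}
\end{theorem}

As in \cite{M}, a flip is a flip with respect to some divisor, not necessarily the canonical one. For $d=5$ one recovers the space of complete conics, which has no flips.

At the later walls the semistable objects have many Jordan--H\"older factors, and the closure of $\PP^n$ is hard to follow directly. We give it a modular meaning instead. By the structure theorem of Buchsbaum and Eisenbud \cite{BE}, the complexes parametrized by $\PP^n$ are skew matrices of odd size, so we consider all semistable complexes that are skew-symmetric and odd. They form a smooth stack, and a single Euler characteristic controls its wall-crossing.

Martinez already noticed that $\PP^n$ is fixed by duality. Moduli spaces of self-dual complexes were constructed in general by Bu \cite{Bu}, and our study of their local structure follows Serman's work on bundles over curves \cite{Se}; see also \cite{Bo,Yo} for quivers. The numerical analysis of Section 3 is a variant of that of Coskun, Huizenga and Woolf \cite{CHW} and of Li and Zhao \cite{LZ}.

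\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item We work over $\C$. Tensor products and symmetric and exterior squares of complexes are derived.
\item Gothic letters denote stacks, and the corresponding Roman letters denote their good moduli spaces.
\item $\epsilon$ is a sufficiently small positive number.
\item A projective variety is of Fano type if it carries a klt boundary $\Delta$ with $-(K+\Delta)$ ample.
\end{itemize}

\section{Preliminaries}

For $x\in\mathbb R$ write
\[
(r,c_x,e_x)=\left(ch_0,\ ch_1-x\,ch_0,\ ch_2-x\,ch_1+\tfrac{x^2}{2}ch_0\right),\qquad \theta_{x,t}=e_x-\tfrac{t^2}{2}r .
\]
For $t>0$, the stability condition $\sigma_{x,t}$ on $\PP^2$ has slope function $\theta_{x,t}/c_x$, and its heart $\cA_x$ is the tilt of the category of coherent sheaves at the slope $x$ \cite{Br,AB}. Let $\cP_{x,t}\subset\cA_x$ be the category of semistable objects of slope $0$. It is abelian of finite length, and its simple objects are the stable ones. On its nonzero objects we put $u=r/c_x$. Let $\fM_{x,t}(w)$ be the stack of its objects of class $w$.

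We collect the known results that we need. For (a) and (b) see \cite[\S6]{ABCH} and \cite[\S6]{MS}. For (c) see \cite[\S\S7--8]{ABCH} and \cite{BMW,K,LZ}. For (d) see \cite[\S2.2]{LZ}.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item Nonzero objects of $\cP_{x,t}$ satisfy $c_x>0$ and $c_x\geq t|r|$. Line bundles are stable for every $\sigma_{x,t}$, up to shift. The semistability of an object is constant along each of its numerical walls, which are nested semicircles centered on the $x$-axis.
\item Let $w$ be a class with $r\geq0$ satisfying the Bogomolov inequality, and let $\Gamma_w$ be the curve $\{\theta_{x,t}(w)=0,\ c_x(w)>0\}$ formed by the tops of its numerical walls. Along $\Gamma_w$ the stack $\fM_{x,t}(w)$ changes finitely often above any given height $t>0$, and for $t\gg0$ it is the stack of Gieseker semistable sheaves. The objects that are semistable just above (resp.\ below) a point $(x,t)\in\Gamma_w$ are those objects of $\fM_{x,t}(w)$ that have no subobject in $\cP_{x,t}$ with $u<u(w)$ (resp.\ $u>u(w)$).
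\item Up to shift, $\cP_{x,t}$ is the category of King semistable representations of a Beilinson quiver with relations, for the weight given by $\theta_{x,t}$, and this identification holds in families. In particular semistability and stability are open, and $\fM_{x,t}(w)$ is of finite type, with affine diagonal and a projective good moduli space.
\item $\Ext^i(A,B)=0$ for $A,B\in\cP_{x,t}$ and $i\neq0,1$.
\end{enumerate}
\end{theorem}

For fixed $x$ the inequalities that define semistability are affine in $t^2$. Hence the values of $t$ at which an object is semistable form an interval, and an object that is stable somewhere is stable in the interior of that interval. We refer to this as \emph{convexity}.

Let $A_1,A_2\in\cP_{x,t}$ be nonzero. Write $r_i,c_i,u_i$ for their invariants $r,c_x,u$, and put $\chi_{ij}=\chi(A_i,A_j)$. Riemann--Roch gives
\begin{equation}\label{euler}
\chi_{12}=-c_1c_2\left[(1-\tfrac32u_1)(1+\tfrac32u_2)-(t^2-\tfrac54)u_1u_2\right].
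\end{equation}
Consequently $\chi_{ii}=(1+t^2)r_i^2-c_i^2$, and
\begin{equation}\label{gram}
\chi_{12}-\chi_{21}=3c_1c_2(u_1-u_2),\qquad
\chi_{11}\chi_{22}-\chi_{12}\chi_{21}=(\tfrac54-t^2)(r_1c_2-r_2c_1)^2 .
\end{equation}

By (d), the stack $\fM_{x,t}(w)$ is smooth of dimension $-\chi(w,w)$, and stacks of flags in $\cP_{x,t}$ are smooth as well. By (c), they are proper over $\fM_{x,t}(w)$, and finitely many numerical types of subobjects occur. The stack of sequences $0\to A_1\to A\to A_2\to0$ of a given type has dimension $-\chi(w,w)+\chi_{12}$. Therefore
\begin{equation}\label{codim}
\text{the objects admitting such a sequence form a closed set of codimension}\ \geq-\chi_{12}.
\end{equation}

For the rest of the paper we fix the following data, which depend only on the parity of $d$:
\[
\begin{array}{c|c|c|c|c|l}
&s&a&t_*^2&Q&\text{integrality of a class }(r,c,e)\\ \hline
d\text{ odd}&-3/2&1/2&9/4&\cO&r,\ c-r/2,\ e-r/8\in\Z\\
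d\text{ even}&-1&1&3/2&T_{\PP^2}(-1)&r,\ c,\ e-c/2\in\Z .
\end{array}
\]
When $x=s$ we omit it from the notation, and we write classes in the coordinates $(r,c,e)=(r,c_s,e_s)$. Thus $Q$ has class $(1,\frac32,\frac98)$ or $(2,3,\frac32)$, and $\theta_{t_*}(Q)=0$. The moduli spaces used in \cite{M} and in Theorem \ref{main}(b) are the spaces $M_t(0,d,0)$.

For rational $t^2$ write $\theta_t=\chi(-\otimes\xi_t)$ with $\xi_t\in K(\PP^2)_\Q$. A family $\mathcal F$ of complexes defines on its base the $\Q$-line bundle
\[
\cL_t=\det Rp_*(\mathcal F\otimes\xi_t)^{-1},
\]
which is affine in $t^2$. On $\fM_t(w)$ this is King's linearization, so it descends to an ample class on $M_t(w)$.

\section{Walls for Objects of Positive Rank}

To list the walls we need to know which classes occur in $\cP_t$. This could be extracted from \cite{CHW,LZ}, but in our range a direct proof is short. Along $\Gamma_w$ one has $dx/dt=-tu(w)\in[-1,0]$. So if $\Gamma_w$ passes through a point $(s,t)$ with $t>t_*$, the next lemma applies at that point and at all points of $\Gamma_w$ above it.

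\begin{lemma}\label{slope}
If $t>t_*+|x-s|$, then $|u|<2/3$ on $\cP_{x,t}$. Hence $\chi(A_1,A_2)<0$ for nonzero objects with $r_1r_2\leq0$.
\end{lemma}
\begin{proof}
Since $|u|\leq1/t$, we may assume that $s=-1$ and $t\leq3/2$. A stable object $A$ with $|u|\geq2/3$ satisfies
\[
1\geq\chi(A,A)\geq(t^2-\tfrac54)r^2>r^2/4 .
\]
So $|r|=1$ and $\chi(A,A)=1$. Then $c_x=t$, and one of the numbers $x-s\pm t$ is an integer. This is impossible, because their absolute values lie between $t_*>1$ and $3-t_*<2$. The last assertion follows from \eqref{euler}.
\end{proof}

\begin{lemma}\label{exceptional}
An exceptional bundle $\cE$ with $c_x(\cE)>0$ is $\sigma_{x,t}$-semistable if $t^2>5/4$. For $\cE=T_{\PP^2}(-1)$ it suffices that $t>1/2$.
\end{lemma}
\begin{proof}
Suppose that the first assertion fails. Moving along a numerical wall and then up $\Gamma_\cE$, we find a point $(x,t)$ with $t^2>5/4$ and a sequence $0\to A_1\to\cE\to A_2\to0$ in $\cP_{x,t}$ with $u_1>u_2$ and $\Hom(A_1,A_2)=0$. Since $\cE$ is rigid and $\Ext^2$ vanishes, the groups $\Ext^1(A_1,\cE)$, $\Ext^1(\cE,A_2)$ and $\Ext^1(A_1,A_2)$ are zero. It follows that $A_1$ and $A_2$ are rigid. Thus $\chi_{12}=0$ and $\chi_{11},\chi_{22}>0$, contradicting \eqref{gram}.

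The Euler sequence shows that $T_{\PP^2}(-1)\in\cP_{-1/2,1/2}$. By convexity it is semistable on the half-line $x=-1/2$, $t\geq1/2$, which meets all of its larger numerical walls.
\end{proof}

\begin{definition}
A class $w=(r,c,e)$ with $r,c>0$ is admissible if it is the class of a Gieseker semistable sheaf, and $\chi(\cE,w)\leq0$ for every exceptional bundle $\cE$ whose class $(r',c',e')$ satisfies
\[
r'<r,\qquad 0<c'/r'<c/r,\qquad e'/r'>e/r .
\]
\end{definition}

By the classification of Dr\'ezet and Le Potier \cite{DLP}, this is a finite numerical check.

\begin{proposition}\label{existence}
Let $t>t_*$ and let $w=(r,c,rt^2/2)$ be a class with $r,c>0$.
\begin{enumerate}
\item If $\cP_t$ contains a stable object of class $w$, then $w$ is admissible.
\item If $w$ is admissible, then $\cP_t$ contains an object of class $w$.
\item If $r=1$ and $c\geq t$, then $\fM_t(w)$ is irreducible. Its general member is stable, and is the sheaf $\cI_Z(s+c)$ for a general set $Z$ of $(c^2-t^2)/2$ points. The general such sheaf is also semistable when $t=t_*<c$.
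\end{enumerate}
\end{proposition}
\begin{proof}
(a) We argue as in Schofield's work on Schur roots \cite{Sc}. Let $A$ be the stable object, and move up $\Gamma_w$. Suppose that an object with only scalar endomorphisms is destabilized by a subobject $A_1$ with quotient $A_2$. Then $u_1<u_2$ and $\Hom(A_2,A_1)=0$, so $\chi_{12}<\chi_{21}\leq0$. By \eqref{codim}, a general deformation of $A$ survives the wall. After finitely many deformations, $A$ is both $\sigma_t$-stable and a Gieseker semistable sheaf. For $\cE$ as in the definition, Lemma \ref{exceptional} gives $\Hom(\cE,A)=0$. Comparison of slopes gives $\Ext^2(\cE,A)=\Hom(A,\cE(-3))^\vee=0$. Hence $\chi(\cE,w)\leq0$.

(b) If the assertion fails, there is a point $(x,\rho)\in\Gamma_w$ with $\rho>t$ at which the stack is nonempty and just below which it is empty. Take a general object $A$ of one of its components. Let $A_1$ be the largest subobject with maximal $u$, and let $A_2=A/A_1$. Then $\Hom(A_1,A_2)=0$, which together with \eqref{codim} gives $\chi_{12}=0$. Lemma \ref{slope} forces $u_1>u(w)>u_2>0$. By \eqref{gram} we have $\chi_{11}\chi_{22}<0$, and so $\chi_{11}>0$.

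Let $\cE\subset A_1$ be a minimal nonzero subobject with $u=u_1$. It has only scalar endomorphisms, and its class is proportional to that of $A_1$. Thus $\chi(\cE,\cE)>0$ and $\chi(\cE,w)>0$. So $\cE$ is an exceptional object of positive rank in $\cA_x$, hence an exceptional bundle \cite{KO}. Its rank is less than $r$. On objects of positive rank in $\cP_{x,\rho}$ we have
\[
\frac cr=\frac1u-(s-x),\qquad \frac er=\frac{\rho^2+(s-x)^2}{2}-\frac{s-x}{u},\qquad 0<s-x<\rho\leq\frac1u .
\]
Therefore $\cE$ violates the admissibility of $w$.

(c) In a sequence with $r_1+r_2=1$ we have $r_1r_2\leq0$. By Lemma \ref{slope} and \eqref{codim}, the stable objects are dense at every point of $\Gamma_w$ of height at least $t$. The claim follows by descending from the Hilbert scheme of points, which is irreducible. If $t=t_*<c$, then $|dx/dt|<1$ along $\Gamma_w$. The argument then applies at all heights greater than $t_*$, and semistability passes to the limit.
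\end{proof}

\section{Duality and Skew Objects}

Put $F^D=R\mathcal Hom(F,\cO(2s))[1]$. This functor sends the class $(r,c,e)$ to $(-r,c,-e)$. By Martinez's duality theorem \cite[\S4]{M}, it is an exact anti-equivalence of each $\cP_t$ and is compatible with families.

\begin{definition}
A skew object of degree $m$ is an object $F\in\cP_t$ of class $(0,m,0)$, together with an isomorphism $F\cong F^D$ whose associated pairing $F\otimes F\to\cO(2s)[1]$ is antisymmetric. We denote the stack of skew objects of degree $m$ by $\fN_t(m)$.
\end{definition}

Thus $\fN_t(m)$ is the fixed stack of an action of $\Z/2$ on $\fM_t(0,m,0)$. A subobject $A\subset F$ in $\cP_t$ is \emph{isotropic} if the induced map $A\to A^D$ is zero. In that case $A$ is contained in $A^\perp=\ker(F\to A^D)$, and $B=A^\perp/A$ is a skew object. The Rees construction for the flag $A\subset A^\perp\subset F$ degenerates $F$ to $\HH(A)\oplus B$, where $\HH(A)=A\oplus A^D$ carries the hyperbolic form. A stable subobject that is not isotropic is itself a skew object, and so has rank zero.

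\begin{lemma}\label{parity}
A family of skew objects over $S$ is represented, locally on $\PP^2\times S$, by a skew matrix placed in degrees $-1$ and $0$. The parity of $\dim\mathcal H^0(F)\otimes\C_p$ is independent of $p\in\PP^2$ and locally constant on $\fN_t(m)$.
\end{lemma}
\begin{proof}
Neither $F$ nor $F^D$ has cohomology in positive degrees. So over a local ring the minimal free complex representing the family has the form $K^{-1}\to K^0$. Represent the pairing by a chain map and antisymmetrize it. By minimality it identifies $K^{-1}$ with $(K^0)^\vee$, and the chain condition says that the differential is skew. A skew matrix has even rank at every point.
\end{proof}

We call $F$ \emph{even} or \emph{odd} accordingly. Parity is additive, torsion sheaves are even, and $\HH(A)$ has the parity of $r(A)$.

\begin{proposition}\label{moduli}
The stack $\fN_t(m)$ is smooth of pure dimension $m(m-3)/2$. It has a normal good moduli space $N_t(m)$, and $N_t(m)\to M_t(0,m,0)$ is a closed immersion.

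Each point of $N_t(m)$ is represented by a polystable skew object $F$. Let $g$ be the induced involution of $T=\Ext^1(F,F)$ and of $G=\operatorname{Aut}F$. Then, \'etale locally on $N_t(m)$ near this point, the stack is isomorphic to $[T^g/G^g]$.
\end{proposition}
\begin{proof}
Write $\fM=\fM_t(0,m,0)$. The forgetful map $\fN_t(m)\to\fM$ is affine, and the good moduli space exists and is finite over $M$ \cite[\S\S2--3]{Bu}.

Let $F\cong F^D$ be polystable. We use the slice theorem \cite{AHR}: a smooth stack of finite type with affine diagonal and a good moduli space is, \'etale locally on that space, the quotient of the tangent space at a closed point by the stabilizer. Apply it to $[\fM/(\Z/2)]$, where the stabilizer of $F$ is $\widehat G=G\sqcup\operatorname{Isom}(F,F^D)$. On a small enough \'etale neighborhood the double cover $\fM$ becomes $[T/G]$. Hence the fixed stack becomes $\bigsqcup[T^g/G^g]$, where $g$ runs over the $G$-conjugacy classes of involutions in $\widehat G\setminus G$. These classes are the isometry classes of skew structures on $F$.

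Write $F=\bigoplus S_i\otimes U_i$, with the $S_i$ stable and distinct and $S_i^D\cong S_{i^*}$. A skew structure amounts to perfect pairings between $U_i$ and $U_{i^*}$. When $i=i^*$ the pairing is symmetric or alternating, the type being determined by $S_i$. So there is at most one isometry class, and $G^g$ is a product of general linear, orthogonal and symplectic groups. This proves the local description, and with it smoothness and normality.

For the closed immersion we follow \cite{Se} and show that $\C[T]^G\to\C[T^g]^{G^g}$ is onto. A point of $T=\bigoplus\Ext^1(S_i,S_j)\otimes\Hom(U_i,U_j)$ is a collection of matrices. By reductivity, every invariant on $T^g$ extends to a $G^g$-invariant on $T$. By the first fundamental theorems for the classical groups, the latter is a polynomial in traces of products of these matrices and their adjoints. On $T^g$ each adjoint is a linear combination of the original matrices. So these traces are restrictions of $G$-invariants.

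Finally, as for the symplectic Lie algebra, the $g$-invariant part of $R\Hom(F,F)$ is $R\Hom(\Sym^2F,\cO(2s))[1]$. Hence the dimension is $\chi(\Sym^2F,\cO(2s))$. If $A$ has class $(r,c,e)$, then $\Sym^2A\otimes\cO(-2s)$ has Chern character $\left(\frac{r(r+1)}2,(r+1)c,\frac{c^2}2+(r+2)e\right)$. For $A\in\cP_t$ this gives
\begin{equation}\label{sym}
\chi(\Sym^2A,\cO(2s))=\tfrac12\left[c^2-3(r+1)c+r(r+1)+r(r+2)t^2\right],
\end{equation}
which equals $m(m-3)/2$ for $A=F$.
\end{proof}

In particular the locus of stable skew objects is a $\mu_2$-gerbe over a smooth open subset of $N_t(m)$.

\begin{lemma}\label{isotropic}\leavevmode
\begin{enumerate}
\item An object of $\fN_t(m)$ lies outside $\fN_{t+\epsilon}(m)$ (resp.\ $\fN_{t-\epsilon}(m)$) if and only if it has an isotropic subobject of negative (resp.\ positive) rank.
\item The stack of skew objects of degree $m$ with an isotropic subobject of class $w=(r,c,rt^2/2)$ is smooth. Its image in $\fN_t(m)$ is closed, of codimension at least
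\[
\kappa(w)=(m-2c)(c-\tfrac32r)+\tfrac12\left[c^2-3(r+1)c+r(r+1)+r(r+2)t^2\right].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Theorem \ref{known}(b), we only have to make a subobject with $\pm u>0$ isotropic. Choose $A\subset F$ with $\pm u$ maximal. Every nonzero quotient of $A$ has $\pm r>0$. The image of $A\to A^D$ is isomorphic to its own dual, so it has rank zero, and therefore vanishes.

(b) This stack is the fixed stack of duality acting on the smooth stack of flags $A\subset A'\subset F$. It is therefore smooth, and its tangent complex is the invariant part of the shifted complex of filtered endomorphisms. It is proper over $\fN_t(m)$, since isotropy is a closed condition. Its dimension falls short of $\dim\fN_t(m)$ by minus the Euler characteristic of the invariant part of
\[
R\Hom(A,B)\oplus R\Hom(B,A^D)\oplus R\Hom(A,A^D),\qquad B=A^\perp/A.
\]
Duality exchanges the first two terms. So the difference is $-\chi(A,B)+\chi(\Sym^2A,\cO(2s))$, which is $\kappa(w)$ by \eqref{euler} and \eqref{sym}.
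\end{proof}

\begin{corollary}\label{new}
The complement of $\fN_{t+\epsilon}(m)$ in $\fN_t(m)$ has codimension at least $2$, with two possible exceptions, both on the odd part: $t^2=m^2/4$, and $t^2=m^2/4-2$. In the second case the codimension is at least $1$.
\end{corollary}
\begin{proof}
Let $r<0$, and note that $m-2c$ is a nonnegative integer. If $r\leq-2$, all terms of $\kappa$ are nonnegative, and $\kappa>r(r+1)/2\geq1$. If $r=-1$, then $\kappa=(m-2c)(c+\frac32)+\frac12(c^2-t^2)$ with $c\geq t$. So the integer $\kappa$ is at most $1$ only if $r=-1$, $m=2c$ and $t^2=m^2/4-2\kappa$. In that case $F$ degenerates to the odd object $\HH(A)$.
\end{proof}

Thus a general skew object stays semistable as $t$ increases, except for odd objects at $t=m/2$.

\begin{corollary}\label{bounds}
Let $F\in\fN_t(m)$.
\begin{enumerate}
\item If $F$ is odd, then $m\geq2t$.
\item If $F$ is odd and has an isotropic subobject of rank at least $2$, then $m\geq6t$.
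\item If $F$ is even and has a stable factor of nonzero rank, then $m\geq4t$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $t\gg0$ all skew objects are torsion sheaves, so (a) follows from Corollary \ref{new}. If $A\subset F$ is isotropic of rank $r>0$, then $m\geq2rt$, and $m\geq2(r+1)t$ when $A^\perp/A$ is odd. This gives (b). It also gives (c), after replacing $F$ by its polystable representative.
\end{proof}

\subsection{The innermost chamber}
Put $P=\cO(s+a)$ and $P'=\cO(s-a)=\cO(-2)$, so that $P^D=P'[1]$ and $V=\Hom(P',P)$. We identify a complex $P'^{\oplus p}\to P^{\oplus q}$ in degrees $-1,0$ with a Kronecker module. For $m=2ak$ and $\dim W=k$, put $R_m=(\wedge^2W\otimes V)\git GL(W)$.

\begin{proposition}\label{kronecker}
Let $a<t<t_*$.
\begin{enumerate}
\item $\cP_t$ consists of the semistable Kronecker modules with $p=q$. An object $F$ of rank zero in $\cP_{t'}$, with $t'\geq t_*$, lies in $\cP_t$ if and only if $R\Hom(Q,F)=0$.
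\item The objects of $\fN_t(2ak)$ are the semistable skew matrices of size $k$, and they have the parity of $k$. There are none for $k=1$, and $N_t(2ak)=R_{2ak}$ for $k\geq2$.
\item $\cL_a$ is trivial on $\fN_t(2ak)$. If $k\geq2$ and $2ak>3$, then $\cL_{t'}$ is not torsion on this stack for any $t'>a$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $F\in\cP_t$. The bundle $Q$ is semistable of positive slope, so $\Ext^i(Q,F)=0$ for $i\leq0$. Since $Q^D=Q(-3)[1]$, Serre duality gives
\begin{equation}\label{serre}
\Ext^i(Q,F)\cong\Ext^{1-i}(Q,F^D)^\vee .
\end{equation}
Hence $R\Hom(Q,F)=0$. The exceptional collection $(P',P,Q)$ is full, so $Q^\perp$ is the derived category of Kronecker modules. Kronecker modules form a hereditary category contained in $\cA_s$. So they are exactly the objects of $Q^\perp\cap\cA_s$. On them $\theta_t=\frac12(p-q)(t^2-a^2)$. Thus $F$ is a semistable module with $p=q$.

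In particular all objects of $\cP_t$ have rank zero, and by Theorem \ref{known}(b) the category does not depend on $t\in(a,t_*)$. Conversely, every Kronecker module lies in $\cP_a$, where $P$ and $P'[1]$ are simple, so its subobjects there are its submodules. By Theorem \ref{known}(b), a semistable module with $p=q$ lies in $\cP_{a+\epsilon}$. The last assertion follows from convexity between $a$ and $t'$.

(b) A skew structure is an isomorphism of Kronecker modules, so it presents $F$ as a skew map $W^\vee\otimes P'\to W\otimes P$. For $k=1$ this map is zero, and is unstable. For $k\geq2$ we get semistable examples as direct sums of nonzero $2\times2$ blocks and $3\times3$ blocks with three independent entries. The locus of skew matrices that are semistable as Kronecker modules is defined by the nonvanishing of semi-invariants. So its quotient $N_t(2ak)$ is a nonempty open subset of the irreducible variety $R_{2ak}$. It is projective by Proposition \ref{moduli}, hence equal to $R_{2ak}$.

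(c) The bundle $\cL_a$ is trivial because $\theta_a(P)=\theta_a(P')=0$. So $\cL_{t'}$ is a positive multiple of the ample class $\cL_t$. Varying the blocks shows that $R_{2ak}$ is not a point.
\end{proof}

\section{Bridgeland Walls for Skew Objects}

In this section we also allow $d=4$. We use the parameter $\lambda=d^2/8-t^2/2$, always with $t>a$, and write $\cL_\lambda$ for $\cL_t$. Let $\fY_\lambda$ be the odd part of $\fN_t(d)$. It is smooth of dimension $n$, and it is empty for $\lambda<0$.

We call $\lambda$ (or $t$) a \emph{wall} if some object of $\fY_\lambda$ has a stable factor of nonzero rank. Equivalently, $\fY_\lambda$ contains an object $\HH(A)\oplus B$ with $A$ stable of positive rank. The stack is constant between walls. If $r(A)\geq2$, then $\lambda\geq d^2/9$ by Corollary \ref{bounds}(b). If $r(A)=1$, then $c(A)=d/2-i$ for an integer $0\leq i<d/2$, and
\begin{equation}\label{rankone}
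\lambda-\tfrac12i(d-i)=\tfrac12\left(c(A)^2-t^2\right)\in\Z_{\geq0}.
\end{equation}
So the only possible walls with $\lambda<3/2$ are $0$ and $1$, and both have $r(A)=1$ and $i=0$.

Let $\C^*$ act on $\HH(A)\oplus B\in\fY_\lambda$ with weights $1,-1,0$ on $A,A^D,B$. It acts on the fiber of $\cL_{\lambda'}$ with weight
\begin{equation}\label{weight}
-2r(A)(\lambda'-\lambda).
\end{equation}

\subsection{The first two walls}
Let $L_\pm=\cO(s\pm d/2)$. By Serre duality, a point $f\in\PP^n$ is a line in $\Ext^2(L_+,L_-)=H^0(\cO(d-3))^\vee$. As in \cite{M}, it defines an extension
\[
0\to L_-[1]\to F_f\to L_+\to0 .
\]

\begin{proposition}\label{first}
For $0<\lambda<1$ all objects of $\fY_\lambda$ are stable, and $f\mapsto F_f$ is an isomorphism $\PP^n\cong Y_\lambda$ under which $\cL_{\lambda'}=\lambda'H$. Every nonempty $\fY_\lambda$ with $\lambda>0$ is irreducible, and its general member is the general $F_f$.
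\end{proposition}
\begin{proof}
The stack $\fY_0$ contains $\HH(L_+)$ and has dimension $n>0$. None of its objects is semistable for $\lambda<0$. So they all have stable factors $L_+$ and $L_-[1]$, with $L_-[1]$ as a subobject. Those that are semistable for small $\lambda>0$ are the nonsplit ones, and they are stable. Thus $Y_\lambda$ is smooth of dimension $n$, is closed in $M_t(0,d,0)$, and is contained in the image of the injective morphism $f\mapsto F_f$. Hence this morphism is an isomorphism onto $Y_\lambda$.

The universal extension has subobject $L_-[1]\boxtimes\cO(1)$ and quotient $L_+\boxtimes\cO$. So $\cL_{\lambda'}=-\theta_{t'}(L_-[1])H=\lambda'H$. The last assertion follows from Corollary \ref{new}.
\end{proof}

By Proposition \ref{moduli}, a nonempty $Y_\lambda$ with $\lambda>0$ is therefore the strict transform of $\PP^n$ in $M_t(0,d,0)$.

Let $Z$ be a set of $\ell$ distinct points, and put $A_Z=\cI_Z\otimes L_+$. Dualizing $0\to A_Z\to L_+\to\cO_Z\to0$ gives a sequence $0\to L_-[1]\to A_Z^D\to\cO_Z\to0$ in $\cA_s$. Its class in $\Ext^2(\cO_Z,L_-)\cong\C^\ell$ has all coordinates nonzero. For a surjection $\eta\in\Hom(A_Z^D,\cO_Z)\cong\C^\ell$, the fiber product of $\eta$ and $L_+\to\cO_Z$ is an extension $F_f$ of $L_+$ by $L_-[1]$. It also fits in a sequence
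\begin{equation}\label{secseq}
0\to A_Z\to F_f\to A_Z^D\to0 .
\end{equation}
The map $\Ext^2(\cO_Z,L_-)\to\Ext^2(L_+,L_-)$ is dual to evaluation at $Z$. So as $\eta$ varies, $f$ runs over the linear combinations of the points of $\nu_{d-3}(Z)$ with all coefficients nonzero.

\begin{lemma}\label{secant}
Let $\ell\geq1$ be an integer with $d^2/4-2\ell\geq t_*^2$. For general $f\in\Sigma_\ell$, the object $F_f$ is semistable exactly for $0\leq\lambda\leq\ell$.
\end{lemma}
\begin{proof}
At $\lambda=\ell$ we have $A_Z\in\cP_t$ for general $Z$, by Proposition \ref{existence}(c). So \eqref{secseq} shows that $F_f$ is semistable at $\ell$ and unstable for $\lambda>\ell$. Now use Proposition \ref{first} and convexity.
\end{proof}

The next statement recovers the embedding of $Y$ found in \cite{M}.

\begin{proposition}\label{blowup}
Let $d\geq5$. Then all objects of $\fY_{1+\epsilon}$ are stable, $Y_{1+\epsilon}\cong Y$, and $\cL_\lambda=D_\lambda$ on $Y$ for every $\lambda$.
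\end{proposition}
\begin{proof}
By Proposition \ref{existence}(c) and homogeneity, the sheaves $A_p$, $p\in\PP^2$, are all stable at $\lambda=1$. They form a complete family, so they are the only semistable objects of their class. The morphism $\PP^n\to Y_1$ is birational by Lemma \ref{secant} with $\ell=2$, and $Y_1$ is normal. So it is an isomorphism. By \eqref{secseq}, it identifies $X$ with the set of points $\HH(A_p)$. Away from $X$ the stacks $\fY_{1\pm\epsilon}$ agree.

Consider the local model at $\HH(A_p)$. Here $G^g=\C^*$ and $T^g=\Ext^1(A_p,A_p)\oplus T_+\oplus T_-$, with weights $0,2,-2$. The dimensions of the summands are $2$, $\kappa(A_p^D)=1$ and $\kappa(A_p)=n-2$. The quotient is $\C^2\times(T_+\otimes T_-)$, and $X$ corresponds to $\C^2\times0$.

The non-closed points over a point of $X$ form two connected sets, $(T_+\setminus0)/\C^*$ and $(T_-\setminus0)/\C^*$. They are nonsplit extensions of $A_p$ and $A_p^D$, and each is stable on exactly one side of the wall. Since $Y_{1-\epsilon}\cong Y_1$ and $n-2>1$, the first set belongs to $\fY_{1-\epsilon}$ and the second to $\fY_{1+\epsilon}$. Thus $Y_{1+\epsilon}$ is locally $\left(\C^2\times T_+\times(T_-\setminus0)\right)/\C^*$, which is the blow-up along $X$. The objects over $\PP^n\setminus X$ are stable by convexity.

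On $\fY_1$ we have $\cL_\lambda=\lambda H-\alpha E$ for some number $\alpha$, where $E$ is cut out locally by the coordinate on $T_+$. Comparing weights with \eqref{weight} gives $\alpha=\pm(\lambda-1)$. The ampleness of $\cL_{1+\epsilon}$ on $Y$ determines the sign.
\end{proof}

\subsection{The list of walls}

\begin{lemma}\label{middle}
Let $t\geq t_*$ and $b\geq0$.
\begin{enumerate}
\item If $b$ is even, $\fN_t(b)$ contains an even object unless $d$ is even and $b=2$, in which case it does not.
\item If $b\equiv d\bmod2$, then $\fN_t(b)$ contains an odd object if and only if $b\geq2t$, except that it contains none when $b\in\{4,8\}$ and $t^2<2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $b=2ak$. For $k\neq1$, Proposition \ref{kronecker} gives an object of $\fN_{t_*}(b)$ with the parity of $k$. If $d$ is even, we may add the even object $\HH(Q)\in\fN_{t_*}(6)$ to a matrix of size $k-3$. This gives the other parity for $k=3$ and for $k\geq5$. By Corollary \ref{new}, existence propagates to all larger $t$ in the even case, and up to $t=b/2$ in the odd case.

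In view of Corollary \ref{bounds}(a), three cases remain, all with $d$ even. An even object of degree $2$ would remain semistable down to the innermost chamber by Corollary \ref{bounds}(c), contradicting Proposition \ref{kronecker}(b). For odd objects of degrees $4$ and $8$ we have $\Sigma_1=\PP^2$ and $\Sigma_7=\PP^{20}$ respectively, the latter because a general ternary quintic is a sum of seven fifth powers. By Lemma \ref{secant} and Proposition \ref{first}, such objects exist exactly for $2\leq t^2\leq b^2/4$.
\end{proof}

\begin{theorem}\label{walls}
The largest wall is $\lambda=\lm$, and it has $t\geq t_*$. A number $t>t_*$ is a wall if and only if there is an admissible class $(r,c,rt^2/2)$ such that $b=d-2c$ satisfies one of the following:
\begin{itemize}
\item $r$ is odd, $b\geq0$, and $b\neq2$ if $d$ is even;
\item $r$ is even, $b\geq2t$, and $b\notin\{4,8\}$ if $t^2<2$.
\end{itemize}
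\end{theorem}
\begin{proof}
The object $\HH(A)\oplus B$ is odd exactly when $B$ has the parity of $r(A)+1$. By integrality, $b$ is even when $r$ is odd, and $b\equiv d\bmod2$ when $r$ is even. So the criterion follows from Proposition \ref{existence} and Lemma \ref{middle}.

By Proposition \ref{kronecker} there are no walls with $a<t<t_*$. By Lemma \ref{middle}, the value $t_*$ is a wall in the following cases: take $A=Q$ if $d$ is odd or if $4\mid d\geq12$, and take $A=Q^{\oplus2}$ if $d\equiv2\bmod4$ and $d\geq18$. For $d=8$ the stack becomes empty after $t^2=2$, that is, after $\lambda=7$.

For $d=6$, Corollary \ref{bounds}(b) allows only $r=1$. Then $t^2$ is an integer congruent to $c$ modulo $2$. The value $t^2=3$ is a wall, while $t^2=2$ would force $b=2$. So the largest wall is $\lambda=3$.

Let $d=10$ or $14$, and consider $w=(3,d/2,5/2)$. Its discriminant $c^2/2r^2-e/r$ is $5/9$ or $17/9$. By \cite{DLP}, semistable sheaves of slope $\pm1/3$ modulo $\Z$ exist for every integral class of discriminant at least $5/9$. The only exceptional bundle to be tested is $\cO(1)$, for $d=14$, and $\chi(\cO(1),w)=-1$. So $w$ is admissible and $t^2=5/3$ is a wall.

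If $3/2<t^2<5/3$ were a wall, then $r<2c/3\leq14/3$ by Lemma \ref{slope}. But $rt^2=2e$ is an integer, and no fraction with denominator at most $4$ lies in this interval. At $t^2=3/2$, integrality and $rt\leq c\leq7$ leave two possibilities: $r=2$ with $c\geq3$ odd, or $(r,c)=(4,6)$. Then $b\in\{0,2,4,8\}$, and by Lemma \ref{middle} there is no odd $B$. So the largest wall is $\lambda=d^2/8-5/6$.
\end{proof}

\begin{example}
For $d=10$ the walls between $1$ and $\lm=35/3$ are $2,3,\dots,10,\frac{21}2,11,\frac{23}2$. The two half-integers come from $i=3$ in \eqref{rankone}. The final wall $35/3$ has rank $3$.
\end{example}

\begin{corollary}\label{count}
The number of walls is $\frac{6\gamma}{\pi^2}d^2\log d+O(d^2)$, where $\gamma=1/8$ for $d$ odd and $\gamma=1/4$ for $d$ even.
\end{corollary}
\begin{proof}
Put $z=t^2/2-1/8$ for $d$ odd and $z=t^2$ for $d$ even. Let $q$ be the denominator of $z$. At a wall, integrality gives $q\mid r$. Hence $t\leq d/2q$, so $q\leq d$ and $0<z\leq\gamma d^2/q^2$. With $\varphi$ denoting Euler's function, the number of walls is at most
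\[
\sum_{q\leq d}\varphi(q)\left(\gamma d^2/q^2+O(1)\right)=\frac{6\gamma}{\pi^2}d^2\log d+O(d^2).
\]

Conversely, suppose that $z$ has denominator $q$ and that $5/2\leq t\leq d/(2q+2)-2$. Choose an integral class $w=(q,c,qt^2/2)$ with $q(t+1)\leq c\leq q(t+1)+2$. Then $b\geq2t\geq5$. Put $\mu=c/q$. The discriminant $(\mu^2-t^2)/2$ exceeds $1$, so $w$ is the class of a semistable sheaf \cite{DLP}. For an exceptional bundle $\cE$ as in the definition of admissibility, put $\alpha=c'/r'$. The Bogomolov inequality gives $t<\alpha<\mu$ and
\[
\frac{\chi(\cE,w)}{r'q}\leq1+\tfrac32(\mu-\alpha)+\tfrac12(t^2+\alpha^2)-\alpha\mu .
\]
The right side is convex in $\alpha$. It equals $1-(\mu-t)(t-\frac32)\leq0$ at $\alpha=t$, and $1-\frac12(\mu^2-t^2)\leq0$ at $\alpha=\mu$. So $w$ is admissible and $t$ is a wall. For each $q\leq d/20$ this gives $\varphi(q)\left(\gamma d^2/q^2+O(d^2/q^3+d/q)\right)$ walls. Summing over $q$ gives the lower bound.
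\end{proof}

\section{The Birational Geometry of the Blow-up}

From now on $d\geq5$. For $\lambda>1$, let $U_\lambda\subset Y=Y_{1+\epsilon}$ be the open set of points whose objects are semistable at $\lambda$. By convexity $U_\lambda$ decreases with $\lambda$, and its objects are stable at every parameter in $(1,\lambda)$. Applying Corollary \ref{new} at each wall, we find that
\begin{equation}\label{big}
\text{the gerbe over $U_\lambda$ is open in $\fY_\lambda$, with complement of codimension at least $2$.}
\end{equation}

\begin{lemma}\label{nodivisor}
For $1<\lambda\leq\lm$, the set $Y\setminus U_\lambda$ has codimension at least $2$.
\end{lemma}
\begin{proof}
It suffices to take $\lambda=\lm$. We first check that $\cL_\lambda$ is not torsion on $\fY_\lambda$. If $4\nmid d$, restrict it to $\fY_{\lambda+\epsilon}$ and use Proposition \ref{kronecker}(c). If $4\mid d\geq12$, pull it back by $B\mapsto\HH(Q)\oplus B$ to the semistable skew matrices of degree $d-6$, and use the same statement. If $d=8$, then $Y_\lambda$ is not a point, since it contains the objects $\HH(A_Z)$ for general $Z$.

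Since $\lambda$ is a wall, \eqref{weight} gives a group of automorphisms that acts on $\cL_\lambda$ with weight zero and on every other $\cL_{\lambda'}$ with nonzero weight. So $\cL_\lambda$ and $\cL_{\lambda'}$ are independent in $\Pic(\fY_\lambda)_\Q$. By \eqref{big}, the classes $H$ and $E$ are independent in $\Pic(U_\lambda)_\Q$. A divisor contained in $Y\setminus U_\lambda$ would give a relation between them.
\end{proof}

\begin{proposition}\label{flips}
For rational $1<\lambda\leq\lm$ we have $Y_\lambda=\Proj\bigoplus_jH^0(Y,\lfloor jD_\lambda\rfloor)$. If $\lambda<\lm$, then $Y\dashrightarrow Y_\lambda$ is an isomorphism in codimension one, and $Y_\lambda$ is $\Q$-factorial unless $\lambda$ is a wall.

At a wall $\lambda\leq\lm$, the exceptional locus of $\pi\colon Y_{\lambda-\epsilon}\to Y_\lambda$ consists of the objects that have an isotropic subobject of positive rank in $\cP_t$. At a wall $\lambda<\lm$, the diagram $Y_{\lambda-\epsilon}\to Y_\lambda\leftarrow Y_{\lambda+\epsilon}$ is a flip.
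\end{proposition}
\begin{proof}
For divisible $j$, Lemma \ref{nodivisor} and \eqref{big} give $H^0(Y,jD_\lambda)=H^0(\fY_\lambda,j\cL_\lambda)$. Since $\cL_\lambda$ descends to an ample class, this proves the first assertion. If $\lambda<\lm$, the objects of $U_{\lambda+\epsilon}$ are stable at $\lambda$. So $U_{\lambda+\epsilon}$ is open in both $Y$ and $Y_\lambda$, with complements of codimension at least $2$. If $\lambda$ is not a wall, then $D_{\lambda'}$ is $\Q$-Cartier on $Y_\lambda$ for all rational $\lambda'$ near $\lambda$. So $Y_\lambda$ is $\Q$-factorial.

Let $\lambda$ be a wall. The morphism $\pi$ is the contraction defined by $D_\lambda$, so it has connected fibers. It is an isomorphism over the open set of points all of whose stable factors have rank zero. Suppose that it were an isomorphism over a neighborhood of some other point $\HH(A)\oplus B$. Over a smaller neighborhood, a multiple of $\cL_{\lambda-\epsilon}$ would be trivial on $\fY_{\lambda-\epsilon}$. By Corollary \ref{new} it would be trivial on $\fY_\lambda$ there as well, contradicting \eqref{weight}. Together with Lemma \ref{isotropic}(a), this describes the exceptional locus.

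If $\lambda<\lm$, both morphisms to $Y_\lambda$ are small. The class $D_{\lambda+\epsilon}=2D_\lambda-D_{\lambda-\epsilon}$ is relatively anti-ample for the first and ample for the second. So the diagram is a flip.
\end{proof}

\subsection{The last contraction}

\begin{proposition}\label{last}
Let $\lambda=\lm$, and let $\pi\colon Y_{\lambda-\epsilon}\to Y_\lambda$ be the contraction.
\begin{enumerate}
\item If $4\nmid d$, then $Y_\lambda\cong Y_{\lambda+\epsilon}=R_d$, and $\pi$ contracts a prime divisor $\Theta$ whose class is a positive multiple of $D_{\lf}$.
\item If $4\mid d$, then $\pi$ is of fiber type, and $Y_\lambda\cong R_{d-6}$ for $d\geq12$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The value $\lf$ corresponds to $t=a$. By Theorem \ref{walls} and Proposition \ref{kronecker}, we have $Y_{\lambda+\epsilon}=R_d$, and $D_{\lf}$ is $\Q$-trivial on $U_{\lambda+\epsilon}$. So $Y\setminus U_{\lambda+\epsilon}$ contains a prime divisor. Since $\Pic(U_{\lambda+\epsilon})_\Q\neq0$, every such divisor is proportional to $D_{\lf}$, and the factor is positive by intersection with a general line. Two such divisors would give a nonconstant regular function on $U_{\lambda+\epsilon}$, and hence on the projective variety $R_d$ by \eqref{big}. So there is exactly one, which we call $\Theta$.

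It follows that $R_d$ has Picard number one. The general $F_f$ is stable at $\lambda$ by convexity, so the morphism $R_d\to Y_\lambda$ is birational. It is then finite, and it is an isomorphism because $Y_\lambda$ is normal. Since the complement of $U_{\lambda+\epsilon}$ in $R_d$ has codimension at least $2$, the morphism $\pi$ contracts $\Theta$.

(b) Here $\fY_{\lambda+\epsilon}$ is empty, by Proposition \ref{kronecker}(b) for $d\geq12$ and by Lemma \ref{middle} for $d=8$. So the exceptional locus of $\pi$ is the whole space.

Let $d\geq12$, so that $t=t_*$, and let $F\in\fY_\lambda$ be polystable. By Proposition \ref{kronecker}(a) we have $R\Hom(Q,F)\neq0$. Then Theorem \ref{known}(d) and \eqref{serre} give $\Hom(Q,F)\neq0$. By integrality, every nonzero object of $\cP_{t_*}$ has $c\geq2$. Since $c(Q)=3$, the bundle $Q$ is stable. Hence $F=\HH(Q)\oplus B$, where $B$ is a uniquely determined odd polystable object of degree $d-6$. By (a), the moduli space of such $B$ is $R_{d-6}$. The resulting bijective morphism $R_{d-6}\to Y_\lambda$ is an isomorphism, because $Y_\lambda$ is normal.
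\end{proof}

By Proposition \ref{kronecker}(a), the divisor $\Theta$ is the strict transform of the locus where the map $\Hom(Q,L_+)\to\Ext^2(Q,L_-)$ induced by $f$ is singular. This is the catalecticant hypersurface for $d$ odd. For $d\equiv2\bmod4$ it is the Pfaffian hypersurface of the Young flattening of \cite{LO}.

\subsection{Secant varieties}
We need to know when the middle factor $B$ of an object on a wall can be stable.

\begin{lemma}\label{quartic}\leavevmode
\begin{enumerate}
\item There is no skew object that is a stable torsion sheaf of degree at most $6$ when $d$ is odd, or at most $4$ when $d$ is even.
\item For every $t>a$, the stack $\fN_t(8)$ contains an even stable object.
\end{enumerate}
\end{lemma}
\begin{proof}
A general skew matrix of even size with entries in $V$ has as cokernel a bundle of rank $2$ on its Pfaffian curve, and this curve is smooth. Indeed, the matrices of corank at least $4$ have codimension $6$.

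(a) Let $S$ be such a sheaf. Suppose that $d$ is even. By Corollary \ref{bounds}(c), $S$ remains semistable down to the innermost chamber. So it is given by a $2\times2$ skew matrix, and is decomposable, a contradiction.

Suppose that $d$ is odd, so that $\chi(S)=0$. By Lemma \ref{parity}, $S$ is annihilated by its local Pfaffians, which define a curve of degree at most $3$. A nonzero section of $S$ would generate a subsheaf $\cO_C$ with $\deg C\leq3$, and so with $\chi(\cO_C)\geq0$. Stability would give $S=\cO_C$, which is impossible because the fibers of $S$ have even dimension. Hence $R\Gamma(S)=0$, and by Proposition \ref{kronecker} $S$ is given by a skew matrix of linear forms. Stability is open, so the general matrix of the same size gives a stable bundle of rank $2$ with $\chi=0$ on a smooth curve of genus at most $1$. Such a bundle has even degree. By the classifications of Grothendieck and Atiyah, it does not exist.

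(b) Let $B$ be given by a general skew matrix of size $4/a$. It is a bundle of rank $2$ on a smooth quartic. By Corollary \ref{new} it is semistable for all $t>a$, so its subobjects in $\cP_t$ have rank zero and are subsheaves. A proper stable subobject would be a line bundle on the quartic. It cannot be a skew object by Lemma \ref{parity}, so it would be isotropic. But $\kappa(0,4,0)=2$ for $m=8$, so the general $B$ has no such subobject.
\end{proof}

\begin{proposition}\label{secantflip}
Let $2\leq\ell<\lm$ be an integer. Then $\ell$ is a wall, and the strict transform $\widetilde\Sigma_\ell\subset Y_{\ell-\epsilon}$ is an irreducible component of the exceptional locus of $\pi\colon Y_{\ell-\epsilon}\to Y_\ell$. It is the whole exceptional locus if and only if $\ell\leq2d-9$.
\end{proposition}
\begin{proof}
Here $t>t_*$. By Lemma \ref{secant}, $\ell$ is a wall, and $\widetilde\Sigma_\ell$ is defined and lies in the exceptional locus. Let $w=(1,d/2,t^2/2)$ be the class of $A_Z$. Let $\mathfrak F$ be the stack of pairs $A\subset F$ with $F\in\fY_\ell$ and $A$ isotropic of class $w$. It is smooth by Lemma \ref{isotropic}. It is connected, because every pair degenerates to $A\subset\HH(A)$ and $\fM_t(w)$ is irreducible. So $\mathfrak F$ is irreducible.

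By \eqref{secseq}, $\mathfrak F$ has a nonempty open subset on which $F=F_f$ for some $f$, and $A=A_Z$ is stable, with $Z$ reduced and $H^1(\cI_Z(d-3))=0$. The last condition means that $\Hom(A_Z,L_-[1])=0$. So $A_Z\to F_f$ lifts the inclusion $A_Z\subset L_+$. Hence $f$ vanishes on $H^0(\cI_Z(d-3))$, and $f\in\Sigma_\ell$. Therefore $\widetilde\Sigma_\ell$ is the image of the set of objects of $\fY_{\ell-\epsilon}$ that have an isotropic subobject of class $w$.

At a general point of $\widetilde\Sigma_\ell$ the object is stable at $\ell-\epsilon$, and its stable factors at $\ell$ are $A_Z$ and $A_Z^D$. So it lies in none of the finitely many closed sets attached by Lemma \ref{isotropic}(b) to the other classes of positive rank. Thus $\widetilde\Sigma_\ell$ is a component.

Suppose that $\ell\leq2d-9$. Then
\[
t^2\geq\frac{d^2}{36}+\frac29(d-9)^2 .
\]
So $t>d/6$; for $d=9$ this follows from $t>t_*$. Let $F$ be in the exceptional locus, and let $A\subset F$ be maximal among its isotropic subobjects of positive rank. By Corollary \ref{bounds}(b) we have $r(A)=1$. In \eqref{rankone} we must have $i\leq3$, and $i$ is even if $d$ is even.

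The even object $B=A^\perp/A$ therefore has degree $2i<4t$. By Corollary \ref{bounds}(c), its stable factors have rank zero and it remains semistable as $t$ increases. So $B$ is a torsion sheaf. A stable subobject of $B$ cannot be isotropic, by the maximality of $A$. It would then be a skew object and a stable torsion sheaf, which Lemma \ref{quartic}(a) excludes. Hence $B=0$, the class of $A$ is $w$, and $F$ lies in $\widetilde\Sigma_\ell$.

Suppose now that $\ell\geq2d-8$. Then $t_*<t\leq|d/2-4|$, which forces $d>8$. By Proposition \ref{existence}(c) there is a stable $A\in\cP_t$ of class $(1,d/2-4,t^2/2)$. Take $B$ as in Lemma \ref{quartic}(b). The fiber of $\pi$ over $\HH(A)\oplus B$ is nonempty and lies in the exceptional locus. Its objects have the self-dual stable factor $B$ with multiplicity one. On $\widetilde\Sigma_\ell$ every object degenerates to some $\HH(A')$, so self-dual factors have even multiplicity. Thus this fiber is disjoint from $\widetilde\Sigma_\ell$.
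\end{proof}

\begin{proposition}\label{unflipped}
If $\ell\geq\lm$, the general point of $\Sigma_\ell$ lies in $U_{\lm}$.
\end{proposition}
\begin{proof}
It suffices to take $\ell=\lceil\lm\rceil$. If $\lm$ is an integer, apply Lemma \ref{secant}. Otherwise $d\geq10$ is even and $\ell=\lfloor d^2/8\rfloor$. We prove by induction from $d-4$ to $d$ that $F_f\in\cP_{t_*}$ for general $f\in\Sigma_{\lfloor d^2/8\rfloor}$. For $d=6$ this holds because $\Sigma_4=\PP^9$. For $d=12$ it follows from Lemma \ref{nodivisor}, because $\Sigma_{18}\subset\PP^{54}$ has the expected dimension $53$ \cite{AH}.

We have $\Ext^1(A_Z^D,A_Z)=H^0(A_Z\otimes A_Z(2))$. The class of \eqref{secseq} is the image of $\eta\in\Hom(A_Z^D,\cO_Z)$ under the connecting map. This map identifies $\Hom(A_Z^D,\cO_Z)$ with the sections of the kernel of $A_Z\otimes A_Z(2)\to A_Z\otimes L_+(2)$. That kernel is the zero-dimensional sheaf $(\wedge^2A_Z)(2)$.

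For the inductive step, take a set $Z_1$ and a class $\eta_1$ that give a semistable object $F_1$ in degree $d-4$. Write $A_1=\cI_{Z_1}\otimes L_+(-2)$. Let $C$ be a smooth conic disjoint from $Z_1$, and let $Z$ be the union of $Z_1$ and $d-2$ points of $C$. Then $Z$ has $\lfloor d^2/8\rfloor$ points, and there is an exact sequence
\[
0\to A_1\to A_Z\to\cO_C\to0 .
\]
Scaling its class gives a flat family $(\mathcal G_\tau)_{\tau\in\mathbb A^1}$, with $\mathcal G_0=A_1\oplus\cO_C$ and $\mathcal G_\tau\cong A_Z$ for $\tau\neq0$.

The complex $(\wedge^2\mathcal G_0)(2)$ is the direct sum of $(\wedge^2A_1)(2)$, of $\cO_C(d/2-1)$, and of a summand of $\cO_C(2)\oplus\cO_C[1]$. So it has no cohomology in positive degrees. By base change, $(\eta_1,0,0)$ extends to classes $\eta_\tau\in H^0((\wedge^2\mathcal G_\tau)(2))$ for $\tau$ near $0$. These define a family of extensions of $\mathcal G_\tau^D$ by $\mathcal G_\tau$, whose central member $F_1\oplus\HH(\cO_C)$ lies in $\cP_{t_*}$. By openness, the extension defined by a general $\eta\in H^0((\wedge^2A_Z)(2))$ lies in $\cP_{t_*}$. It is $F_f$ for a point $f$ in the span of $\nu_{d-3}(Z)$. Openness again completes the induction.
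\end{proof}

The main theorem now follows from our construction.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{flips}, each interval between consecutive walls in $[1,\lm]$ gives a small $\Q$-factorial modification of $Y$. Its nef cone is spanned by the semiample classes $D_\lambda$ at the two endpoints. At one end, $D_1=H$ contracts $E$. At the other, Proposition \ref{last} shows that $D_{\lm}$ either contracts $\Theta$ or defines a fibration. So these nef cones cover the movable cone, the effective cone is as stated, and $Y$ is a Mori dream space in the sense of \cite{HK}.

Next, $-K_Y=(n+1)H-(n-3)E=4D_\lambda$ for $\lambda=(d-1)(d-2)/8$, and this number lies in $(1,\lm)$. So $-K_{Y_\lambda}$ is $\Q$-Cartier and ample. By Proposition \ref{moduli}, $Y_\lambda$ is \'etale locally a quotient of a vector space by a reductive group. Such quotients are of klt type \cite{BGLM}, so $Y_\lambda$ is a klt Fano variety. Choose a general boundary $\Delta\sim_\Q-K_{Y_\lambda}$. Its strict transform $\Delta_Y$ is big, the pair $(Y,\Delta_Y)$ is klt, and $K_Y+\Delta_Y\sim_\Q0$. Write $\Delta_Y\sim_\Q\Delta'+\Delta''$ with $\Delta'$ ample and $\Delta''$ effective. The boundary $(1-\epsilon)\Delta_Y+\epsilon\Delta''$ shows that $Y$ is of Fano type. This proves (a).

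We saw after Proposition \ref{first} that $Y_\lambda$ is the strict transform of $\PP^n$. For $0<\lambda\leq1$ it is $\PP^n$, which is the model of $D_\lambda=\lambda H+(1-\lambda)E$. For $1<\lambda\leq\lm$ it is the model of $D_\lambda$ by Proposition \ref{flips}. For $\lm<\lambda<\lf$, the class $D_\lambda$ is a positive combination of $D_{\lm}$ and the exceptional divisor $\Theta$, so its model is $R_d=Y_\lambda$. This proves (b).

Part (c) follows from Proposition \ref{flips}, Theorem \ref{walls} and Corollary \ref{count}. Part (d) follows from Lemma \ref{secant} and Propositions \ref{secantflip} and \ref{unflipped}. Part (e) follows from Proposition \ref{last} and (b).
\end{proof}

\begin{thebibliography}{ABCH}
\bibitem[AH]{AH} J. Alexander and A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995).
\bibitem[AHR]{AHR} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).
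\bibitem[AB]{AB} D. Arcara and A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. 15 (2013).
\bibitem[ABCH]{ABCH} D. Arcara, A. Bertram, I. Coskun and J. Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland stability}, Adv. Math. 235 (2013).
\bibitem[BMW]{BMW} A. Bertram, C. Martinez and J. Wang, \emph{The birational geometry of moduli spaces of sheaves on the projective plane}, Geom. Dedicata 173 (2014).
\bibitem[BU]{BU} A. Bertram and B. Ullery, \emph{Secants, socles and stability}, arXiv:2505.14445.
\bibitem[Bo]{Bo} R. Bocklandt, \emph{A slice theorem for quivers with an involution}, J. Algebra Appl. 9 (2010).
\bibitem[BGLM]{BGLM} L. Braun, D. Greb, K. Langlois and J. Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. 237 (2024).
\bibitem[Br]{Br} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
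\bibitem[Bu]{Bu} C. Bu, \emph{Proper moduli spaces of orthosymplectic complexes}, arXiv:2512.24275.
\bibitem[BE]{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).
\bibitem[CHW]{CHW} I. Coskun, J. Huizenga and M. Woolf, \emph{The effective cone of the moduli space of sheaves on the plane}, J. Eur. Math. Soc. 19 (2017).
\bibitem[DLP]{DLP} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem[HK]{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).
\bibitem[K]{K} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).
\bibitem[KO]{KO} S. Kuleshov and D. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Izv. Ross. Akad. Nauk Ser. Mat. 58 (1994).
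\bibitem[LO]{LO} J. M. Landsberg and G. Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. 192 (2013).
\bibitem[LZ]{LZ} C. Li and X. Zhao, \emph{Birational models of moduli spaces of coherent sheaves on the projective plane}, Geom. Topol. 23 (2019), arXiv:1603.05035.
\bibitem[MS]{MS} E. Macr\`i and B. Schmidt, \emph{Lectures on Bridgeland stability}, arXiv:1607.01262.
\bibitem[M]{M} C. Martinez, \emph{Duality, Bridgeland wall-crossing and flips of secant varieties}, Internat. J. Math. 28 (2017), arXiv:1311.1183.
\bibitem[Sc]{Sc} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem[Se]{Se} O. Serman, \emph{Moduli spaces of orthogonal and symplectic bundles over an algebraic curve}, Compos. Math. 144 (2008).
\bibitem[T]{T} M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994).
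\bibitem[V]{V} P. Vermeire, \emph{Some results on secant varieties leading to a geometric flip construction}, Compositio Math. 125 (2001).
\bibitem[Yo]{Yo} M. B. Young, \emph{Self-dual quiver moduli and orientifold Donaldson--Thomas invariants}, arXiv:1408.4888.
\end{thebibliography}

\end{document}
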